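\documentclass{llncs}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bn}{\mathbf n}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\begin{document}
\title{The Core of Additive Hedonic Games with Constantly Many Agent Types is NEXP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Core with Constantly Many Agent Types}
\institute{}
\maketitle

\begin{abstract}
Bounding the number of agent types is a standard way to make coalition formation tractable, and Peters (2017) asked what it does for the core of additive hedonic games. We construct one fixed, finite table of valuations between types for which it is NEXP-complete to decide, given the number of agents of each type, whether a core-stable partition exists. NEXP-completeness also holds for symmetric valuations and a constant number of types. If the agents are listed individually, the problem is polynomial for every constant number of types if and only if $\mathrm E=\mathrm{NE}$; otherwise it is NP-intermediate for all large enough constants. On the positive side, for every symmetric table the populations with a non-empty core form an effectively semilinear set, so the symmetric problem is fixed-parameter tractable in the number of types and the largest absolute valuation. The strict core behaves differently: it stays $\Sigma_2^p$-complete when multiplicities are binary, and is polynomial for explicit games with constantly many types.
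\end{abstract}

\section{Introduction}

In an additive hedonic game, each agent has a numerical value for every other agent and judges a coalition by adding up the values of its members \cite{BKS,BJ}. The agents are to be split into coalitions. The split is in the \emph{core} if no group could break away and make all of its members happier. Deciding whether such a split exists is $\Sigma_2^p$-complete \cite{Woeginger}. Peters \cite{Peters} showed that this remains so for symmetric and sparse valuations, and that the \emph{strict} core is equally hard.

These reductions need many different agents, since the input formula is written into their valuations. A large population often has a much shorter description: a few kinds of agents, a table saying how each kind values each other kind, and a head count for each kind. Peters \cite{Peters} closes by asking about this parameter, the number of \emph{types}.

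There are good reasons to expect an efficient algorithm. With $n$ agents of $k$ types there are at most $(n+1)^k$ essentially different coalitions, so the universal quantifier behind $\Sigma_2^p$-hardness can be handled by enumeration. Coalitions become integer vectors of constant dimension, and utilities become linear functions of them. For related problems, structure of this kind leads to polynomial-time algorithms, sometimes even when the head counts are written in binary \cite{AK,GR,MR}.

We show that for the core this expectation is wrong. A fixed finite table can simulate any nondeterministic exponential-time computation, with the input supplied through the head counts alone (Theorem~\ref{thm:fixed}). For one particular table, then, core existence is NEXP-complete. This is intractability without any unproven assumption, as such a problem lies outside NP. Hardness persists for symmetric tables of constant size, provided the valuations may grow polynomially with the population (Theorem~\ref{thm:sym}). That proviso is necessary: every \emph{fixed} symmetric table gives a polynomial-time problem (Theorem~\ref{thm:fpt}). For a sufficiently large constant number of types and binary head counts, the picture is thus as follows.

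\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\toprule
 & bounded valuations & arbitrary valuations\\
\midrule
symmetric & in P & NEXP-complete\\
general & NEXP-complete & NEXP-complete\\
\bottomrule
\end{tabular}
\end{center}

The results also settle the question for the usual encoding, in which agents are listed one by one. A polynomial-time algorithm for every constant number of types exists exactly if $\mathrm E=\mathrm{NE}$, and yet the problem is not NP-hard unless $\mathrm P=\mathrm{NP}$ (Corollary~\ref{cor:explicit}). Finally, types separate the core from the strict core, which has none of this extra hardness (Proposition~\ref{prop:strict}).

The source of hardness is that the core may treat identical agents unequally. Consider $m$ agents who value each other at $1$ but have been placed in $m$ different coalitions. Any $j$ of them could leave together and obtain $j-1$ each, so the $j$th poorest must already have at least $j-1$. If the total utility available to them is $m(m-1)/2$, their utilities must be exactly $0,1,\dots,m-1$. A single type can therefore hand out distinct addresses to $m$ coalitions, and several types can make these coalitions communicate. In the strict core identical agents always have equal utility, and the mechanism is unavailable.

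\section{Preliminaries}

An \emph{additive hedonic game} consists of a finite set of agents and integers $v_i(j)$. The \emph{utility} of $i$ in a coalition $S\ni i$ is $\sum_{j\in S\setminus\{i\}}v_i(j)$. A coalition or partition is \emph{individually rational} if it gives all of its agents non-negative utility. A non-empty coalition \emph{blocks} a partition if all its members have higher utility in it than in the partition. It \emph{weakly blocks} if no member has lower utility and some member has higher utility. A partition is \emph{core-stable} if no coalition blocks it, and \emph{strict-core-stable} if none weakly blocks it. Core-stable partitions are individually rational, and so is any coalition that blocks an individually rational partition.

A \emph{table} is a matrix $A\in\mathbb Z^{k\times k}$, and a \emph{population} is a vector $\bn\in\mathbb N^k$. The game $G(A,\bn)$ has $n_t$ agents of \emph{type} $t$, and each of them values every other agent of type $t'$ at $A_{tt'}$. We write $n=\sum_t n_t$. The \emph{profile} of a coalition is the vector $x\in\mathbb N^k$ counting its members of each type. A member of type $t$ has utility
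\[ U_t(x)=(Ax)_t-A_{tt}. \]
In the \emph{compact} encoding, $A$ and $\bn$ are given in binary. In the \emph{explicit} encoding, all agents and valuations are listed. The types can then be recovered in polynomial time by testing which pairs of agents are interchangeable. Compact core existence is in NEXP: guess the profiles of at most $n$ coalitions, and test every profile $x\le\bn$ for blocking. For fixed $k$ this takes time polynomial in $n$ and the input length.

Peters \cite{Peters} counts distinct valuation functions instead of types. Setting $v_i(i)=A_{tt}$ shows that $G(A,\bn)$ has at most $k$ such functions, so our lower bounds hold for that parameter too. Conversely, a game with $k$ valuation functions has at most $k$ types if it is symmetric, and at most $k(2W+1)^k$ types if its valuations are at most $W$ in absolute value.

The classes E and NE are deterministic and nondeterministic time $2^{O(|\text{input}|)}$. We identify languages with sets of positive integers written in binary. Such a set is in E (respectively NE) if and only if its unary version is in P (respectively NP) \cite{Book}. Let $L^*$ be the acceptance problem for nondeterministic machines with a time bound given in binary. This set is in NE and is NEXP-complete. Every set in NE reduces to it with linear blow-up, so $L^*\in\mathrm E$ implies $\mathrm E=\mathrm{NE}$. Recall also that $\mathrm P=\mathrm{NP}$ implies $\mathrm E=\mathrm{NE}$, which implies $\mathrm{EXP}=\mathrm{NEXP}$.

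\section{Related Work}

The $\Sigma_2^p$-completeness results of Woeginger \cite{Woeginger} and Peters \cite{Peters} have been extended to games with only three different valuations by Ohta et al.\ \cite{Ohta}. The closest work on structural parameters is by Hanaka et al.\ \cite{HKL}, who study symmetric games. They prove that core existence is $\Sigma_2^p$-complete for bounded vertex cover number, and determine its dependence on treewidth and degree. They also show that \emph{verifying} a given partition is fixed-parameter tractable in vertex integrity plus maximum weight. None of these results classifies the existence problem by number of types.

Types as a parameter in coalition formation were studied by Shrot et al.\ \cite{Shrot}, and as a representation of transferable-utility games by Ueda et al.\ \cite{Ueda}. Few types make it tractable to find optimal coalition structures \cite{AK} and to solve several hard stable matching problems \cite{MR}. Goemans and Rothvoss \cite{GR} solve bin packing with constantly many item types in polynomial time, even with binary multiplicities. Their algorithm uses the fact that a solution needs only few different kinds of bins \cite{ES}. The analogous statement fails for the core: in the games of Theorem~\ref{thm:fixed}, every core-stable partition contains $\Omega(\sqrt n)$ different profiles.

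We borrow several ideas. The simulation of Turing machines by tiles is classical, and NEXP-completeness for a fixed tile set appears in Gottesman and Irani \cite{GI}. Aumann and Dombb \cite{AD} derive parameterised lower bounds from exponential-time assumptions. Our gadget with an empty core is the six-agent game of Aziz et al.\ \cite{ABS}, adapted by them from Banerjee et al.\ \cite{BKS}; they also stabilise it by luring one agent away. Auxiliary agents that enforce a minimum utility are used by Peters \cite{Peters}.

\section{A Hard Problem about Permutations}

A \emph{shift system} consists of a finite set $\Theta$ of \emph{tiles}, a finite set $C$ of \emph{layers} including a special layer $0$, and numbers $\varepsilon_{\tau c},\eta_{\tau c}\in\{-1,0,1\}$ for $\tau\in\Theta$ and $c\in C$, with $\varepsilon_{\tau0}=\eta_{\tau0}=0$. Each shift system defines a decision problem.

\medskip\noindent
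\rule{\textwidth}{0.8pt}
\textbf{SHIFTS}\\
\textbf{Instance:} Positive integers $m$, $w$, and $R_\tau$ for $\tau\in\Theta$. Put $\delta_{\tau c}=\varepsilon_{\tau c}+\eta_{\tau c}w$.\\
\textbf{Question:} Is there a sequence of tiles $\tau_0,\dots,\tau_{m-1}$, using each tile $\tau$ at most $R_\tau$ times, such that for each layer $c$ the map $i\mapsto i+\delta_{\tau_i c}$ is a permutation of $\{0,\dots,m-1\}$?\\[-6pt]
\rule{\textwidth}{0.8pt}

\begin{proposition}\label{prop:shifts}
For every $L\in\mathrm{NE}$ there are a shift system and integer polynomials $m(\ell)$, $w(\ell)$, $R_\tau(\ell)$ such that, for all $\ell\ge1$, the instance they define has a solution if and only if $\ell\in L$. Moreover, $w,R_\tau\le m$.
\end{proposition}
\begin{proof}
The unary version of $L$ is in NP. So there are a constant $d$, a polynomial $H=H(\ell)\ge 2$, and a nondeterministic one-tape machine with the following behaviour. It starts in state $q_0$ on the first cell of the tape ${\vdash}\,\square\cdots\square\,{\dashv}$ of length $w=2\ell^d+2$, from which it can recover $\ell$. No transition overwrites an end marker or moves beyond one. If $\ell\in L$, some computation reaches the state $q_+$ within $H-2$ steps and then idles there. If $\ell\notin L$, none reaches $q_+$. Let $m=wH$, and picture the positions $0,\dots,m-1$ as $H$ rows of length $w$, listed from the bottom up.

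A tile is a tuple of colours (west, east, south, north), where $\bot$ is a neutral colour. Let $a$ range over tape symbols and $q'$ over states. We use these tiles:
\begin{itemize}
\item \emph{Initial:} $(\bot,0,\bot,(q_0,{\vdash}))$, $(0,1,\bot,\square)$, $(1,0,\bot,\square)$, and $(0,\bot,\bot,{\dashv})$, with bounds $1$, $\ell^d$, $\ell^d$, and $1$.
\item \emph{Copying:} $(\bot,\bot,a,a)$.
\item \emph{Transition:} for each transition from $(q,a)$ to $(q',a')$, the tile
\[(\bot,\overrightarrow{q'},(q,a),a'),\qquad (\overleftarrow{q'},\bot,(q,a),a'),\qquad\text{or}\qquad(\bot,\bot,(q,a),(q',a')),\]
according as the head moves right, moves left, or stays.
\item \emph{Receiving:} $(\overrightarrow{q'},\bot,a,(q',a))$ and $(\bot,\overleftarrow{q'},a,(q',a))$.
\item \emph{Final:} $(\bot,\bot,a,\bot)$ and $(\bot,\bot,(q_+,a),\bot)$.
\end{itemize}
All non-initial tiles have bound $m$. We also attach a parity bit to each vertical colour other than $\bot$. Initial tiles have an even north colour. Every other tile comes in two versions, one for each parity of its south colour, and its north colour (unless $\bot$) has the opposite parity. Now no tile has the same non-neutral colour on opposite sides.

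Besides layer $0$, there is one layer for each non-neutral colour, horizontal and vertical colours being regarded as distinct. For horizontal $c$, let $\varepsilon_{\tau c}$ be $1$ if $c$ is the east colour of $\tau$ and $-1$ if it is the west colour. For vertical $c$, let $\eta_{\tau c}$ be $1$ if $c$ is the north colour and $-1$ if it is the south colour. All other values are $0$.

A map on $\{0,\dots,m-1\}$ that moves each point by $0$ or $\pm s$ is a permutation exactly if it is a product of disjoint transpositions $(i\;\,i{+}s)$. Indeed, in a permutation the least point is either fixed or swapped with the point $s$ above it, and we can remove these points and repeat. Taking $s=1$ and $s=w$, the permutation conditions say precisely that
\[\mathrm{east}(\tau_i)=\mathrm{west}(\tau_{i+1})\quad\text{and}\quad\mathrm{north}(\tau_i)=\mathrm{south}(\tau_{i+w})\qquad\text{for all }i\in\mathbb Z,\]
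where positions outside the range have all colours $\bot$.

An accepting computation gives a solution. Put the initial tiles in the bottom row, one step of the computation in each of the next $H-2$ rows, and final tiles in the top row.

Conversely, consider a solution. The bottom row has south colours $\bot$, so it uses up all $w$ permitted initial tiles. Only the first initial tile has west colour $\bot$, so it is at position $0$. The fourth cannot be followed by any other initial tile, so it is at position $w-1$. Hence the north colours of this row spell the starting configuration. The top row consists of final tiles. No other row contains a final tile, since the tile above it would be initial.

Markers are never overwritten, so the first column contains no left move and the last column no right move. Therefore the colour passed from the end of one row to the start of the next is always $\bot$. It follows by induction that each intermediate row contains one transition tile, the matching receiving tile if the head moves, and otherwise copying tiles. So these rows describe a computation, and the top row forces it to end in $q_+$.
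\end{proof}

\section{The Core for a Fixed Table}

\begin{theorem}\label{thm:fixed}
For every $L\in\mathrm{NE}$ there are a table $A$ and a vector $\bn(\ell)$ of polynomials such that, for all $\ell\ge1$, the game $G(A,\bn(\ell))$ has a core-stable partition if and only if $\ell\in L$. In particular, there is a fixed table for which compact core existence is $\mathrm{NEXP}$-complete.
\end{theorem}

We first describe two tools. We say that an agent \emph{hates} another if she values him so negatively that no coalition containing both is individually rational. A \emph{sentry gadget} consists of agents $g_1,\dots,g_6$ and a \emph{sentry} $f$, each of a type of its own, with the symmetric valuations
\[
\begin{array}{l@{\qquad}l}
6\ \text{ on } g_1g_2,\ g_3g_4,\ g_5g_6, & 5\ \text{ on } g_2g_3,\ g_4g_5,\ g_6g_1,\\
4\ \text{ on } g_1g_3,\ g_3g_5,\ g_5g_1, & 12\ \text{ on } fg_2.
\end{array}
\]
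Each $g_i$ hates all other agents of the game; a value of $-100$ suffices. The \emph{standard arrangement} of the gadget is $\{f,g_2\},\{g_1,g_5,g_6\},\{g_3,g_4\}$.

\begin{lemma}\label{lem:sentry}
Every core-stable partition contains $\{f,g_2\}$. If an individually rational partition contains the standard arrangement, then no $g_i$ belongs to a blocking coalition.
\end{lemma}
\begin{proof}
The individually rational coalitions containing some $g_i$ are singletons, the ten listed pairs, and four pairwise intersecting triangles. The triangle $\{g_1,g_3,g_5\}$ gives each member $8$. The \emph{outer} triangles $(g_1,g_2,g_3)$, $(g_3,g_4,g_5)$, $(g_5,g_6,g_1)$ give utilities $(10,11,9)$ in this order.

Suppose an individually rational partition does not contain $\{f,g_2\}$. If it has no outer triangle, every $g_i$ gets at most $8$, and any outer triangle blocks. If it has one, the next outer triangle in cyclic order blocks: the shared agent moves from $9$ to $10$, and the other two had at most $6$.

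In the standard arrangement, $g_2$, $g_5$, and $g_6$ have their highest possible utility. Agent $g_1$ can improve only with $g_2$, and $g_3,g_4$ cannot improve on their own.
\end{proof}

The sentry thus has utility exactly $12$ in every core-stable partition, and is always available to join a deviation that offers more. The second tool lets one equation fix the composition of a coalition.

\begin{lemma}\label{lem:weights}
Let $\Lambda\ge\nu2^\nu$ and $\alpha_s=\Lambda+2^s$ for $s=0,\dots,\nu-1$. The only solution $x\in\mathbb N^\nu$ of $\sum_s\alpha_sx_s=\sum_s\alpha_s$ is the all-ones vector.
\end{lemma}
\begin{proof}
The right side lies in $[\nu\Lambda,(\nu+1)\Lambda)$. The left side is below this interval if $\sum_s x_s<\nu$ and above it if $\sum_s x_s>\nu$. So $\sum_s2^sx_s=2^\nu-1$ is a sum of exactly $\nu$ powers of two. Repeatedly merging two equal powers leads to the binary expansion, which still has $\nu$ terms. Hence no two powers were equal.
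\end{proof}

\begin{proof}[of Theorem~\ref{thm:fixed}]
The second claim follows from the first by taking $L=L^*$. For the first, we reduce from the instances of Proposition~\ref{prop:shifts}, using a table that depends only on the shift system.

The game has one sentry gadget and the agents in Table~\ref{tab:fixed}. Rankers, rulers, and checkers are called \emph{staff}. Give the $\nu$ staff types the weights $\alpha_s$ of Lemma~\ref{lem:weights} with $\Lambda=\nu2^\nu$, and let $\alpha=1+\sum_s\alpha_s$. The sentry values managers at $13$ and all other agents outside its gadget at $0$.

\begin{table}[t]
\centering
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l}
\toprule
role & type & number & utility\\
\midrule
token & $r_c$ \ ($c\in C$) & $m(m-1)/2$ & $0$\\
 & $r_\tau$ & $R_\tau$ & $0$\\
 & $r_*$ & $mw$ & $0$\\
host & $h$ & $m$ & $-(\#h-1)$\\
tester & $e^\sigma_{\tau c}$ \ ($c\ne0$) & $m$ & $\sigma(\#r_0+\varepsilon_{\tau c}\#h+\eta_{\tau c}\#r_*-\#r_c)$\\
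idler & $z$ & $w$ & $\#\rho-2\#h$\\
\midrule
ranker & $p_c$ \ ($c\in C$) & $m$ & $\#r_c+(\#p_c-1)$\\
ruler & $\rho$ & $m$ & $\#r_*+\#z$\\
checker & $\kappa_0$ & $m$ & $\sum_\tau\#r_\tau-\#h$\\
 & $\kappa^\sigma_{\tau c}$ \ ($c\ne0$) & $m$ & $\#e^\sigma_{\tau c}-\#r_\tau$\\
\midrule
manager & $b$ & $m$ & $\#h+\sum_s\alpha_s\#s+\alpha\#f-\alpha(\#b-1)$\\
\bottomrule\\
\end{tabular}
\caption{The agents of Theorem~\ref{thm:fixed}. Here $\tau\in\Theta$, $\sigma\in\{+1,-1\}$, and $\#a$ is the number of agents of type $a$ in the coalition. The coefficient of $\#a$ is the valuation for type $a$. No valuation depends on the instance.}
\label{tab:fixed}
\end{table}

We show that the instance has a solution if and only if the game has a core-stable partition.

\medskip
$\Longrightarrow$: Given a solution, form a \emph{cell} for each position $i$. It contains one host, one manager, one agent of each staff type, one token $r_{\tau_i}$, and one tester of each type $e^\sigma_{\tau_ic}$. It also contains $w$ tokens $r_*$ and, for each layer $c$, exactly $i+\delta_{\tau_ic}$ tokens $r_c$. There are enough agents for this. Use the standard arrangement for the gadget, and leave everyone else alone.

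Managers get $\alpha$ and rulers get $w$. The rankers of each type get $0,1,\dots,m-1$ in some order. All other agents outside the gadget get $0$. So the partition is individually rational. Suppose $S$ blocks it. We exclude the possible members of $S$ in turn.
\begin{enumerate}
\item No $g_i$ is in $S$, by Lemma~\ref{lem:sentry}. Tokens and hosts never get more than $0$, so they are not in $S$.
\item Then testers would get $0$ in $S$, so they are absent. The same now follows for checkers.
\item If $S$ has $j\ge1$ rankers of one type, each gets $j-1$. But one of them already has at least $j-1$. So there are no rankers.
\item A ruler would get at most $w$, so there are no rulers, and hence no idlers.
\item A manager would get at most $\alpha$, so there are no managers. The sentry alone does not block.
\end{enumerate}
Thus $S$ is empty, a contradiction.

\medskip
$\Longleftarrow$: Take a core-stable partition. It contains $\{f,g_2\}$ by Lemma~\ref{lem:sentry}. Every manager has utility at least $\alpha$, since otherwise he would block with $f$. Hence every coalition of the partition satisfies
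\[ \#h+\textstyle\sum_s\alpha_s\#s\ \ge\ \alpha\,\#b; \]
this is trivial for coalitions without a manager. Summed over the partition, both sides equal $m\alpha$. So equality holds in every coalition.

By individual rationality the hosts are in $m$ different coalitions, which we call cells. Equality forces a manager into each cell, so each has exactly one. By Lemma~\ref{lem:weights}, each cell then has exactly one agent of each staff type. This accounts for all hosts, managers, and staff.

An idler in a cell would get $-1$. So all idlers are outside the cells and get $0$. If a cell had fewer than $w$ tokens $r_*$, its ruler would block together with the $w$ idlers. As there are only $mw$ such tokens, every cell has exactly $w$.

Fix a layer $c$, and let $a_1\le\dots\le a_m$ be the numbers of tokens $r_c$ in the cells. These are the utilities of the rankers $p_c$. If $a_j<j-1$, the $j$ poorest of them block. So $a_j\ge j-1$ for all $j$. Since $\sum_j a_j\le m(m-1)/2$, we get $a_j=j-1$ for all $j$.

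In particular, we may number the cells so that cell $i$ has $i$ tokens $r_0$. Individual rationality for its checker $\kappa_0$ shows that cell $i$ contains a token $r_\tau$ for some tile $\tau$. Choose one such tile as $\tau_i$. Each tile $\tau$ is chosen at most $R_\tau$ times. For $c\ne0$, the checkers $\kappa^{\pm1}_{\tau_ic}$ force testers of both types $e^{\pm1}_{\tau_ic}$ to be in the cell. Individual rationality for these testers shows that the cell has exactly $i+\delta_{\tau_ic}$ tokens $r_c$. By the previous paragraph these numbers form a permutation of $\{0,\dots,m-1\}$. So $\tau_0,\dots,\tau_{m-1}$ is a solution.
\end{proof}

These games have $n=\Theta(m^2)$ agents, and the $m$ cells have different profiles. This is the $\Omega(\sqrt n)$ bound mentioned earlier.

\section{The Core for Symmetric Valuations}

The proof above relies on tokens that are valued by others but care about nothing themselves. Under symmetry, a ranker and its tokens attract each other, and all of them would like to merge. We prevent this by binding staff to managers, and managers to hosts, with large valuations. A second sentry takes over the role of individual rationality.

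\begin{theorem}\label{thm:sym}
For every $L\in\mathrm{NE}$ there are a constant $k$, a symmetric $k\times k$ matrix $A(\ell)$ of polynomials, and a vector $\bn(\ell)$ of polynomials such that, for all $\ell\ge1$, the game $G(A(\ell),\bn(\ell))$ has a core-stable partition if and only if $\ell\in L$. In particular, compact core existence is $\mathrm{NEXP}$-complete for symmetric games with a constant number of types.
\end{theorem}
\begin{proof}
We again start from Proposition~\ref{prop:shifts}. Take the tokens $r_c$ and $r_\tau$, the hosts, the managers, and the rankers $p_c$ in the same numbers as before. Add two sentry gadgets, with sentries $f$ and $f'$. Consider the linear forms
\[ F_0=\textstyle\sum_\tau\#r_\tau,\qquad F_c=\#r_0+\sum_\tau\delta_{\tau c}\#r_\tau-\#r_c\quad(c\ne0), \]
with \emph{targets} $\beta_0=1$ and $\beta_c=0$ for $c\neq 0$. For each $c\in C$ and $\sigma\in\{+1,-1\}$, add $m$ checkers of a type $\kappa_c^\sigma$. The staff now consists of the rankers and these checkers.

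Let $\nu$ be the number of staff types and $n$ the number of agents. Take the weights $\alpha_s$ of Lemma~\ref{lem:weights} with $\Lambda=\nu2^\nu+n(w+1)+14$, and put
\[ M=2n\Lambda,\qquad \alpha=M+\textstyle\sum_s\alpha_s. \]
All valuations are symmetric. Besides those inside the gadgets, they are:
\begin{itemize}
\item A manager values hosts at $M$ and staff of type $s$ at $\alpha_s$. Managers hate each other, and so do hosts.
\item A ranker $p_c$ values tokens $r_c$ and other rankers $p_c$ at $1$.
\item A checker $\kappa_c^\sigma$ values each token at its coefficient in $\sigma F_c$.
\item The sentry $f$ values a ranker of type $s$ at $\alpha_s$, and a checker of type $s=\kappa_c^\sigma$ at $\alpha_s+\sigma\beta_c$. The sentry $f'$ values managers at $\alpha$.
\item Each sentry hates everyone else, except the agent $g_2$ of its own gadget.
\end{itemize}
All remaining valuations are $0$. No valuation exceeds $\alpha$, so $-n\alpha$ serves as hatred. We claim that this game has a core-stable partition if and only if the instance has a solution.

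\medskip
$\Longleftarrow$: Given a solution, let cell $i$ contain a host, a manager, one agent of each staff type, a token $r_{\tau_i}$, and $i+\delta_{\tau_ic}$ tokens $r_c$ for each $c$. Use the standard arrangements, and leave spare tokens alone. In each cell, every $F_c$ equals its target. Hosts get $M$ and managers get $\alpha$. A checker $s=\kappa_c^\sigma$ gets $\alpha_s+\sigma\beta_c$, and the rankers of type $s$ get $\alpha_s,\dots,\alpha_s+m-1$. Tokens get $0$ or $1$, because the contributions of $\kappa_c^{+1}$ and $\kappa_c^{-1}$ cancel. So the partition is individually rational.

Suppose $S$ blocks. Then $S$ contains no pair who hate each other, and no $g_i$ by Lemma~\ref{lem:sentry}. It has at most one manager, so a host cannot gain, and $S$ has no host. A manager together with $f'$ has no other company and gets $\alpha$. Without $f'$ he gets less than $n\cdot2\Lambda=M$. So $S$ has no manager, and hence does not contain $f'$.

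If $f\notin S$, a staff member gets at most $n(w+1)<\Lambda-1$ and does not gain. If $f\in S$, then $S$ has no tokens. In that case a checker gets exactly her current utility, while $j$ rankers of type $s$ get $\alpha_s+j-1$, which one of them already has. So $S$ has no staff. Tokens and $f$ cannot gain without staff, and thus $S$ is empty.

\medskip
$\Longrightarrow$: In a core-stable partition, each sentry is paired with its own $g_2$ and gets $12$. The managers are in $m$ different coalitions, which we call cells. Each manager gets at least $\alpha$, since otherwise he blocks with $f'$. The hosts and staff supply at most $m\alpha$ to the managers in total. So each manager gets exactly $\alpha$, and all hosts and staff are in cells. Hosts hate each other, so each cell has exactly one. By Lemma~\ref{lem:weights}, it also has exactly one agent of each staff type.

A checker $s=\kappa_c^\sigma$ gets $\alpha_s+\sigma F_c$ in her cell, and would get $\alpha_s+\sigma\beta_c$ with $f$. The sentry would gain from this, as $\Lambda-1>12$. So $\sigma F_c\ge\sigma\beta_c$ for both signs, that is, $F_c=\beta_c$ in every cell. Hence each cell has exactly one tile token $r_\tau$, and satisfies $\#r_c=\#r_0+\delta_{\tau c}$ for all $c$.

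Let $a_1\le\dots\le a_m$ be the numbers of tokens $r_c$ in the cells. If $a_j<j-1$, then $f$ blocks with the $j$ poorest rankers $p_c$. Counting tokens gives $a_j=j-1$ as before. Numbering the cells by $\#r_0$ and reading off their tiles yields a solution.
\end{proof}

The large valuations in this proof cannot be avoided. A subset of $\mathbb N^k$ is \emph{semilinear} if it is a finite union of sets $a+P^*$, where $P^*$ is the monoid generated by a finite set $P\subseteq\mathbb N^k$. These are, effectively, the sets definable in Presburger arithmetic \cite{GS}.

\begin{theorem}\label{thm:fpt}
For every symmetric table $A$, the populations $\bn$ for which $G(A,\bn)$ has a core-stable partition form a semilinear set, which can be computed from $A$. For symmetric games in either encoding, core existence is therefore fixed-parameter tractable in $k+W$, where $W\ge1$ bounds the absolute values of the valuations.
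\end{theorem}

The plan is to show that a symmetric table cannot sustain many different utility levels. The first lemma turns a vector with positive total welfare into one in which all surviving types are better off. We write $\mathbf 1$ for the all-ones vector.

\begin{lemma}\label{lem:lift}
For symmetric $A$ one can compute $D\ge0$ with the following property. If $y\in\mathbb R_{\ge0}^k$ satisfies $y^\top Ay>0$ and $\lambda\ge0$, then there is a non-zero $y'\in\mathbb R_{\ge0}^k$ with $\supp y'\subseteq\supp y$, $y'\le y+D\lambda\mathbf 1$, and
\[ (Ay')_t\ge(Ay)_t+\lambda\qquad\text{for all }t\in\supp y'. \]
\end{lemma}
\begin{proof}
Let $T$ be a non-empty set of types. By Gordan's theorem of the alternative and the symmetry of $A$, there is a rational vector $\zeta^T$, vanishing outside $T$, such that one of the following holds:
\begin{enumerate}
\item[(a)] $\zeta^T\ge0$, $\zeta^T\ne0$, and $(A\zeta^T)_t=0$ for all $t\in T$;
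\item[(b)] $(A\zeta^T)_t\ge1$ for all $t\in T$.
\end{enumerate}
Let $D=\max_T\|\zeta^T\|_\infty$. We use induction on the size of $T=\supp y$.

In case (a), subtract from $y$ the largest multiple of $\zeta^T$ that keeps it non-negative. This changes neither $y^\top Ay$ nor $(Ay)_t$ for $t\in T$. The new vector is thus non-zero and has smaller support, and the induction hypothesis applies.

In case (b), let $s\in[0,\lambda]$ be largest with $y''=y+s\zeta^T\ge0$. Along the segment from $y$ to $y''$, the quadratic form has derivative $2(y+s'\zeta^T)^\top A\zeta^T\ge0$, so it stays positive. Also $(Ay'')_t\ge(Ay)_t+s$ for $t\in T$, and $y''\le y+Ds\mathbf 1$. If $s=\lambda$, take $y'=y''$. Otherwise $y''$ has smaller support, and we apply the induction hypothesis to $y''$ and $\lambda-s$.
\end{proof}

\begin{lemma}\label{lem:few}
For symmetric $A$ one can compute an integer $K$ such that the following holds for every population. If more than $K$ coalitions of a core-stable partition have profiles with the same support, then all their members have utility at most $K$.
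\end{lemma}
\begin{proof}
Let $T$ be the common support, and consider the cone
\[ \mathcal C=\{d\in\mathbb R^k_{\ge0}:\ \supp d\subseteq T,\ (Ad)_t\ge0\text{ for all }t\in T\}. \]
By individual rationality, each of the profiles $x$ satisfies $(Ax)_t\ge A_{tt}\ge-W$ for $t\in T$. Hoffman's bound says that the distance from a point to a non-empty polyhedron is at most a computable constant, depending only on the constraint matrix, times the largest constraint violation \cite[Theorem 10.5]{Schrijver}. So there is a constant $\theta$, computable from $A$ and valid for all $T$, such that each of these profiles is within $\theta$ of $\mathcal C$ in the maximum norm. Put
\[ B=2W+kW\theta,\qquad\lambda=B+(k+1)W+1,\qquad K=\lceil B+k+k\theta+D\lambda+2\rceil. \]

For $t\in T$, let $\mu_t$ be the highest utility of a type-$t$ member of these coalitions. Suppose that $\mu_p>K$ for some $p$. Select at most $k$ of the coalitions so that each $\mu_t$ is attained in one of them. Approximate each selected profile within $\theta$ by a point of $\mathcal C$, and let $d\in\mathcal C$ be the sum of these points. For $t\in T$, one summand contributes at least $\mu_t-W-kW\theta$ to $(Ad)_t$, and the others contribute non-negative amounts. Let $y$ be $d$ with its $p$th coordinate increased by $1$. Then $(Ay)_t\ge\mu_t-B$ for $t\in T$, and
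\[ y^\top Ay=d^\top Ad+2(Ad)_p+A_{pp}\ \ge\ 0+2(\mu_p-B+W)-W\ >\ 0. \]

Take $y'$ from Lemma~\ref{lem:lift}, and round its coordinates up to obtain a non-zero profile $x$ with the same support. For $t\in\supp x$,
\[ U_t(x)\ \ge\ (Ay')_t-(k+1)W\ \ge\ \mu_t+1. \]
Moreover, $x_t$ exceeds the number of type-$t$ agents in the selected coalitions by at most $k\theta+D\lambda+2\le K-k$. There are more than $K-k$ unselected coalitions, and each contains every type in $T$. So a coalition with profile $x$ can be assembled from members of our coalitions. It blocks, a contradiction.
\end{proof}

\begin{proof}[of Theorem~\ref{thm:fpt}]
Call a coalition \emph{modest} if all its members have utility in $\{0,\dots,K\}$. By Lemma~\ref{lem:few}, a core-stable partition has at most $J=K2^k$ other coalitions. For each non-empty set $T$ of types and each $u\in\{0,\dots,K\}^T$, let
\[ X_{T,u}=\{x\in\mathbb N^k:\ \supp x=T,\ U_t(x)=u_t\text{ for all }t\in T\}. \]
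This set is Presburger-definable, hence effectively semilinear. So is the monoid $X_{T,u}^*$ that it generates: the set $a+P^*$ generates $\{0\}\cup(a+(P\cup\{a\})^*)$, and a union generates the sum of the monoids generated by its parts.

Describe a partition by the profiles $x^1,\dots,x^J$ of its non-modest coalitions, padded with zero vectors, and by the total $z^{T,u}\in X_{T,u}^*$ of its modest profiles of each kind. These vectors must sum to $\bn$, and any such vectors describe a partition. The number of type-$t$ agents with utility below $\xi$ is
\[ \Phi_t(\xi)=\sum_{j:\,U_t(x^j)<\xi}x^j_t\ +\sum_{(T,u):\,t\in T,\ u_t<\xi}z^{T,u}_t. \]
The partition is core-stable if and only if for every non-zero $x\in\mathbb N^k$ there is a type $t$ with $x_t>\Phi_t(U_t(x))$.

The number of vectors involved depends only on $A$, and each $\Phi_t$ is defined by finitely many linear case distinctions. So the existence of a core-stable partition is expressed by a Presburger formula in $\bn$ that can be computed from $A$. Quantifier elimination turns it into a Boolean combination of linear inequalities and congruences, which can be evaluated in polynomial time. There are only finitely many tables for given $k$ and $W$, so this is a fixed-parameter algorithm.
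\end{proof}

Since Presburger arithmetic is decidable, one can also decide whether a symmetric table guarantees a non-empty core for \emph{all} populations. Further, a symmetric game whose non-zero valuations have a vertex cover of size $s$ has at most $s+(2W+1)^s$ types. So core existence is fixed-parameter tractable in vertex cover number plus $W$. By the result of Hanaka et al.\ \cite{HKL}, the dependence on $W$ cannot be dropped unless $\mathrm P=\mathrm{NP}$.

\section{Explicit Games and the Strict Core}

We now return to the encoding in which all agents are listed.

\begin{corollary}\label{cor:explicit}
There is a constant $k_0$ such that for every fixed $k\ge k_0$, core existence for explicit additive games with at most $k$ types
\begin{enumerate}
\item is in $\mathrm{NP}$,
\item is in $\mathrm P$ if and only if $\mathrm E=\mathrm{NE}$, and
\item is not $\mathrm{NP}$-hard under many-one reductions unless $\mathrm P=\mathrm{NP}$.
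\end{enumerate}
The same holds for symmetric games, and for games with the fixed table that Theorem~\ref{thm:fixed} gives for $L^*$. If $\mathrm E\ne\mathrm{NE}$, all of these problems are $\mathrm{NP}$-intermediate.
\end{corollary}
\begin{proof}
Membership in NP was noted in Section 2. Apply Theorems~\ref{thm:fixed} and~\ref{thm:sym} to $L^*$, and let $k_0$ bound the number of types in both. The resulting games can be written out in time polynomial in $\ell$. So a polynomial-time algorithm would put the unary version of $L^*$ in P, giving $\mathrm E=\mathrm{NE}$.

For the other claims we shrink the valuations. Given $a\in\mathbb Z^k$ and $n$, Frank and Tardos \cite{FT} compute in polynomial time a vector $a'\in\mathbb Z^k$ with $\|a'\|_\infty\le2^{4k^3}(n+1)^{k(k+2)}$ such that $a\cdot z$ and $a'\cdot z$ have the same sign for all integer vectors $z$ with $\|z\|_1\le n$. Two profiles $x,x'\le\bn$ satisfy $\|x-x'\|_1\le n$, so applying this to each row of the table preserves all preferences. For fixed $k$ we obtain an equivalent compact instance of length $O(\log n)$.

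The compact problem for fixed $k$ is in NE. If $\mathrm E=\mathrm{NE}$, the shrunken instance can therefore be solved in time polynomial in $n$. It can also be written in unary in polynomial time, so our problem reduces to a unary language. No such language is NP-hard unless $\mathrm P=\mathrm{NP}$ \cite{Mahaney}. Finally, $\mathrm E\ne\mathrm{NE}$ implies $\mathrm P\ne\mathrm{NP}$.
\end{proof}

In particular, unless $\mathrm{EXP}=\mathrm{NEXP}$, there is no algorithm with running time $|\text{input}|^{g(k)}$ for any function $g$. The strict core does admit one.

\begin{proposition}\label{prop:strict}
Strict core existence is in $\mathrm P$ for explicit additive games with a constant number of types. In the compact encoding, with any number of types, it is $\Sigma_2^p$-complete.
\end{proposition}
\begin{proof}
Suppose agents $i$ and $j$ have the same type and $i$ has lower utility. Then they are in different coalitions, and replacing $j$ by $i$ in $j$'s coalition gives a weakly blocking coalition. So a strict-core-stable partition gives all agents of type $t$ a common utility $u_t$. For $u\in\mathbb Z^k$, let $X_u$ be the set of non-zero profiles $x\le\bn$ with $U_t(x)=u_t$ on $\supp x$. The strict core is non-empty if and only if there is a vector $u$ such that
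\begin{enumerate}
\item[(a)] $\bn$ is a sum of members of $X_u$, repetitions allowed, and
\item[(b)] no profile $x\le\bn$ has $U_t(x)\ge u_t$ on $\supp x$ with some inequality strict.
\end{enumerate}
For fixed $k$, there are at most $(n+1)^{k}$ candidates for each $u_t$. We can check (a) by dynamic programming and (b) by enumeration.

For the compact encoding, Eisenbrand and Shmonin \cite{ES} show that a vector in the integer cone of a finite set $X\subseteq\mathbb Z^k$, with entries at most $n$ in absolute value, is already in the integer cone of at most $2k\log_2(4kn)$ members of $X$. So (a) has a polynomial-size certificate, and (b) is a coNP condition. Hardness is the theorem of Peters \cite{Peters}, with one agent of each type.
\end{proof}

\section{Conclusions and Open Problems}

Few types make it easy to find a blocking coalition, but they do not make it easy to find a partition that has none. With constantly many types and binary multiplicities, core existence is NEXP-complete as soon as the valuations are allowed to be either asymmetric or unbounded. It is polynomial when they are symmetric and bounded. For explicit games, tractability for every constant number of types is equivalent to $\mathrm E=\mathrm{NE}$.

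Our hard tables encode a universal machine, so the constant $k_0$ is large, and we have not computed it. How many types are really needed? A related question is whether Theorem~\ref{thm:fixed} holds with all valuations in $\{-1,0,1\}$. On the algorithmic side, the dependence on $k+W$ in Theorem~\ref{thm:fpt} comes from quantifier elimination and can presumably be much improved.

For symmetric tables, we can decide whether every population has a non-empty core. We do not know whether this is decidable for arbitrary tables. The reduction of Theorem~\ref{thm:fixed} does not answer this, since it controls only one polynomial family of populations.

\end{document}
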